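\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\state}[1]{\varphi\left[#1\right]}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}{\medskip\noindent}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\labelenumi}{(\alph{enumi})}
\allowdisplaybreaks[1]

\title[Quadratic states]{Quadratic states and the classification of tracial free Meixner states}
\author{Claude}
\date{Autonomous unpublished manuscript}
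\subjclass[2020]{Primary 46L54; Secondary 33C47, 16W10}

\begin{document}

\begin{abstract}
Call a state on non-commutative polynomials quadratic if it has a polynomial family with a resolvent-type generating function, in which polynomials of different degrees are orthogonal. Anshelevich described the quadratic states that have monic orthogonal polynomials, zero means and identity covariance; these are the free Meixner states. We remove all three assumptions, and describe every quadratic state by a Fock space model. We then classify the tracial quadratic states. They correspond to inclusions of a finite-dimensional $C^\ast$-algebra into a $\ast$-algebra with a possibly indefinite invariant form, and we list all the inclusions that occur. In particular, every tracial free Meixner state is a free product of simple ones, and in $d$ variables the simple ones come in $2d+4$ types, as do the simple quadratic exponential families of Casalis.
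\end{abstract}

\maketitle

\section{Introduction}
\noindent
Meixner \cite{Meixner} found all the measures on the line whose orthogonal polynomials have a generating function of exponential type. In several commuting variables his question has two versions. One may ask that all the polynomials be mutually orthogonal, or only that polynomials of different degrees be orthogonal. The second property, pseudo-orthogonality, does not depend on a choice of coordinates, and leads to the natural exponential families with a quadratic variance function \cite{Pommeret}. Casalis \cite{Casalis} showed that the \emph{simple} quadratic families on $\mf{R}^d$ fall into $2d+4$ types. As far as we know, the general quadratic families have not been classified.

\br
In free probability the exponential is replaced by a resolvent; for one variable see \cite{AnsMartingale,BozBryc}. For several non-commuting variables, Anshelevich \cite[Theorem~4]{AnsStates} proved that a resolvent-type generating function, a recursion with constant coefficients, a quadratic differential equation for the free cumulants, and a Fock space representation are equivalent. That theorem assumes that the state has a monic orthogonal polynomial system (MOPS). This is a strong assumption, which a rotation of the variables can destroy. Every state, on the other hand, has monic pseudo-orthogonal polynomials. We call the state \emph{quadratic} if they can be chosen with a resolvent-type generating function. For faithful quadratic states with identity covariance, the recursion and the differential equation were derived in \cite[Theorem~6]{AnsSheffer}, but the coefficients that actually come from states were determined only in the MOPS case.

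\br
Our first result, Theorem~\ref{Thm:General}, describes all quadratic states. Nothing is assumed about a MOPS, faithfulness, the means, or the covariance, which may be singular. For identity covariance, Theorem~\ref{Thm:Standard} gives a one-to-one parametrization. The diagonal matrix $C$ of \cite{AnsStates} is replaced by an operator for which $C \otimes I$ and $I \otimes C$ commute, and a MOPS exists exactly when $C$ is diagonal. The uniform distribution on a circle is an example which is quadratic, although none of its rotations has a MOPS.

\br
The main problem left by this parametrization is to find the traces. In \cite{AnsStates}, necessary conditions for traciality were obtained, and shown to be sufficient for scalar $C$. The tracial states were identified when $C_{ij} = \delta_{ij} c_i$, and examples with scalar $C$ were given. The closest later work is by Anshelevich and Mashburn. In \cite{AMDepth} they construct Fock spaces with depth two action over a $\ast$-algebra, compute their cumulants and Wick polynomials, and give conditions for the vacuum state to be tracial. They obtain structure theorems when the analog of $C$ is zero or is multiplication by a central element. In \cite{AMPowers} they realize free convolution powers on such spaces. Their constructions allow infinitely many variables, which we do not consider.

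\br
In finitely many variables we solve this problem completely. Theorem~\ref{Thm:Tracial} shows that each tracial quadratic state comes from a unique inclusion $\mc{B} \subset \mc{A}$ of finite-dimensional $\ast$-algebras, where $\mc{A}$ carries an invariant form that need not be positive. Theorem~\ref{Thm:List} lists these inclusions. In Section~\ref{Section:Examples} we specialize to real moments, the setting of \cite{AnsStates}. There, up to rotations and free products, one finds only the analogs of the $2d+4$ types of Casalis, and a one-parameter family in two variables which contains the Haar unitary.

\br
Several ingredients are borrowed. The Fock space extends that of \cite{AnsStates}. The use of right operators to prove traciality, the identity \eqref{Associator}, and the idea of reading the preservation operators as a multiplication appear in \cite{AMDepth}. The case of our tracial construction in which $\mc{B} = \mf{C}$ and the form is positive is in \cite{AMPowers}. The description of commuting two-body operators by commuting algebras is that of Bravyi and Vyalyi \cite{BV}. Our treatment of the radical is in the spirit of the double extensions of Medina and Revoy \cite{MR}.

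\section{Preliminaries}
\noindent
We follow the notation of \cite{AnsStates} where possible. Inner products are linear in the second argument.

\subsection{Polynomials and states}
Let $\mf{C}\langle \mb{x} \rangle$ be the $\ast$-algebra of polynomials in non-commuting self-adjoint variables $\mb{x} = (x_1, \ldots, x_d)$. For a multi-index $\vec{u} \in \set{1, \ldots, d}^n$, write $\abs{\vec{u}} = n$ and $x_{\vec{u}} = x_{u(1)} \ldots x_{u(n)}$. A \emph{state} is a linear functional $\phi$ with $\state{1} = 1$, $\state{P^\ast} = \overline{\state{P}}$ and $\state{P^\ast P} \geq 0$. The states of \cite{AnsStates} are those with real moments. A polynomial is \emph{null} if $\state{P^\ast P} = 0$. Null polynomials form a left ideal, which is two-sided if $\phi$ is tracial. A state is \emph{standard} if $\state{x_i} = 0$ and $\state{x_i x_j} = \delta_{ij}$. A \emph{rotation} is a real orthogonal change of variables.

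\br
A family $\set{P_{\vec{u}}}$ is \emph{monic} if $P_{\vec{u}} - x_{\vec{u}}$ has degree less than $\abs{\vec{u}}$, and $P_\emptyset = 1$. It is \emph{pseudo-orthogonal} if $\state{P_{\vec{u}}^\ast P_{\vec{v}}} = 0$ whenever $\abs{\vec{u}} \neq \abs{\vec{v}}$. A monic family is a \emph{MOPS} if this holds whenever $\vec{u} \neq \vec{v}$. Two monic pseudo-orthogonal families differ by null polynomials, since the difference of their $\vec{u}$-th members has degree less than $\abs{\vec{u}}$ and is orthogonal to all polynomials of such degree.

\subsection{Generating functions and free cumulants}
Let $\mb{z} = (z_1, \ldots, z_d)$ be non-commuting indeterminates which commute with all coefficients. The left derivatives of a power series $F$ are defined by $F = F(0) + \sum_i z_i D_i F$. Call a $d$-tuple $\mb{U}$ of scalar series \emph{normalized} if $U_i = z_i + \text{higher-order terms}$. Such a tuple has an inverse $\mb{U}^{\langle -1 \rangle}$ under composition. Consequently every series without constant term has a unique expansion $\sum_i U_i F_i$.

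\br
Let $M(\mb{z}) = \sum_{\vec{u} \neq \emptyset} \state{x_{\vec{u}}} z_{\vec{u}}$. The free cumulant generating function $R(\mb{z}) = \sum_{\vec{u} \neq \emptyset} R[x_{\vec{u}}] z_{\vec{u}}$ of $\phi$ is determined by
\begin{equation}
\label{Moment-cumulant}
R\bigl(z_1 (1 + M(\mb{z})), \ldots, z_d (1 + M(\mb{z}))\bigr) = M(\mb{z}),
\end{equation}
see \cite[Corollary~16.16]{NS}.

\begin{Defn}
A polynomial family is of \emph{resolvent type} if
\[
H := \sum_{\vec{u}} P_{\vec{u}}(\mb{x}) z_{\vec{u}} = F(\mb{z}) \bigl(1 - \mb{x} \cdot \mb{V}(\mb{z})\bigr)^{-1},
\]
where $F(0) = 1$ and $\mb{V}$ is normalized. Such a family is monic. A state is \emph{quadratic} if it has a pseudo-orthogonal family of resolvent type.
\end{Defn}

\noindent
Putting $F = (1 + \rho)^{-1}$ and $V_i = U_i F$, we may equivalently write
\[
H = \bigl(1 + \rho(\mb{z}) - \mb{x} \cdot \mb{U}(\mb{z})\bigr)^{-1}
\]
with $\rho(0) = 0$ and $\mb{U}$ normalized. Define series $W_{ij}$ and $s_i$ by
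\[
z_j = \sum_i U_i W_{ij}, \qquad \rho = \sum_i U_i s_i.
\]
Then $W(0) = I$. Any matrix $W$ with $W(0) = I$ and any $s_i$ arise in this way, from $\mb{U} = \mb{z} W^{-1}$. Part (b) of the next lemma is essentially \cite[Lemma~4]{AnsSheffer}.

\begin{Lemma}
\label{Lemma:Resolvent}
\
\begin{enumerate}
\item
$H$ is the only series with constant term $1$ such that for all $i$,
\begin{equation}
\label{Raising}
x_i H = \sum_j W_{ij} D_j H + s_i H.
\end{equation}
\item
$\state{H} = 1$ if and only if $\rho = R(\mb{U})$. In that case $s_i = \state{x_i H} = (D_i R)(\mb{U})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $H - 1 = \sum_j z_j D_j H$, the equation $(1 + \rho - \mb{x} \cdot \mb{U}) H = 1$ says that
\[
\sum_i U_i x_i H = \sum_i U_i \Bigl( \sum_j W_{ij} D_j H + s_i H \Bigr).
\]
This proves (a). Next, $\state{H} = F (1 + M(\mb{V}))$, so $\state{H} = 1$ if and only if $\rho = M(\mb{V})$, where $V_i = U_i (1 + \rho)^{-1}$. For fixed $\mb{U}$ this equation has exactly one solution $\rho$, found degree by degree. For that solution $U_i = V_i (1 + M(\mb{V}))$, so $\rho = R(\mb{U})$ by \eqref{Moment-cumulant}. Then $s_i = (D_i R)(\mb{U})$ by definition, and $s_i = \state{x_i H}$ by applying $\phi$ to \eqref{Raising}.
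\end{proof}

\subsection{Fock space construction I}
\label{Subsec:Fock1}
Let $\mc{H}$ be a Hilbert space spanned by vectors $f_1, \ldots, f_d$, which may be linearly dependent. Let $\mc{M}$ be a unital $\ast$-algebra of operators on $\mc{H}$, with commutant $\mc{M}'$. Choose
\begin{equation}
\label{Data}
p_i \in \mf{R}, \qquad T_i = T_i^\ast \in \mc{M}, \qquad 0 \leq \Sigma \in \mc{M}', \qquad 0 \leq G \in \mc{M}' \otimes \mc{M}.
\end{equation}
These are free parameters. Indeed, $\mc{H} = \bigoplus_a \mc{L}_a \otimes \mc{R}_a$, with $\mc{M}$ consisting of all operators on the spaces $\mc{L}_a$. So one chooses arbitrary self-adjoint operators on each $\mc{L}_a$, and an arbitrary positive operator on each $\mc{R}_a$ and on each $\mc{R}_a \otimes \mc{L}_b$.

\br
On the algebraic Fock space $\mf{C} \Omega \oplus \bigoplus_{n \geq 1} \mc{H}^{\otimes n}$, let
\[
a_i^+ \eta = f_i \otimes \eta, \qquad a_i^-(g \otimes \eta) = \ip{f_i}{g} \eta, \qquad T_i(g \otimes \eta) = T_i g \otimes \eta,
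\]
where $g \otimes \Omega = g$. Subscripts on $\Sigma$ and $G$ will indicate the tensor factors on which they act. Let $\hat{a}_i = a_i^- \Sigma$ on $\mc{H}$, and $\hat{a}_i = a_i^- G_{1,2}$ on $\mc{H}^{\otimes n}$ for $n \geq 2$. The operators $a_i^-, \hat{a}_i, T_i$ annihilate $\Omega$. Put
\[
X_i = p_i + a_i^+ + T_i + \hat{a}_i, \qquad K_0 = 1, \qquad K_n = \Sigma_n G_{n-1,n} \ldots G_{2,3} G_{1,2}.
\]
By \eqref{Data}, the factors of $K_n$ commute with each other and with $T_i$. So $K_n \geq 0$, and $T_i$ is symmetric for the pre-inner product equal to $\ip{\xi}{K_n \eta}$ on $\mc{H}^{\otimes n}$. Since $K_1 = \Sigma$ and $K_{n+1} = (I \otimes K_n) G_{1,2}$ for $n \geq 1$, the operator $\hat{a}_i$ is adjoint to $a_i^+$. Thus each $X_i$ is symmetric, and
\[
\state{P} = \ip{\Omega}{P(\mb{X}) \Omega}
\]
is a state. We call it a \emph{Fock state}. Its means are $p_i$ and its covariances are $\ip{f_i}{\Sigma f_j}$. The $X_i$ are bounded, because $K_{n+1} \leq \norm{G} (I \otimes K_n)$ for $n \geq 1$.

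\subsection{Fock space construction II}
\label{Subsec:Fock2}
Now take $\mc{H} = \mf{C}^d$ with its standard basis $f_i = e_i$, and let $p_i = 0$, $\Sigma = I$, $G = I + C$. We call $(C, \set{T_i})$ \emph{admissible} if
\[
T_i = T_i^\ast, \qquad I + C \geq 0, \qquad [T_i \otimes I, C] = 0, \qquad [C \otimes I, I \otimes C] = 0.
\]
This holds if and only if \eqref{Data} holds for some $\mc{M}$. To see this, write
\begin{equation}
\label{Legs}
C = \sum_m \alpha_m \otimes \beta_m,
\end{equation}
where each of the families $\set{\alpha_m}$, $\set{\beta_m}$ is linearly independent. Their spans depend only on $C$, and are closed under adjoints when $C = C^\ast$. The two commutation relations say that each $\alpha_m$ commutes with all the $T_i$ and $\beta_l$. So we may take for $\mc{M}$ the unital algebra generated by the $T_i$ and $\beta_l$. The converse is clear. The resulting Fock state is standard, and is denoted $\phi_{C, \set{T_i}}$.

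\br
For $f \in \mf{C}^d$, let $f^\ast$ be its coordinatewise conjugate, and let $(f, g) = \ip{f^\ast}{g}$, a symmetric bilinear form. We write $x(f)$, $X(f)$, $T(f)$, $a^-(f)$ for the complex linear extensions of $e_i \mapsto x_i, X_i, T_i, a_i^-$.

\subsection{Algebras with an invariant form}
\label{Subsec:Pairs}
A \emph{metric $\ast$-algebra} is a finite-dimensional associative complex $\ast$-algebra $\mc{A}$, possibly without a unit, with a non-degenerate symmetric bilinear form such that
\[
(ab, c) = (a, bc), \qquad (a^\ast, b^\ast) = \overline{(a, b)}.
\]
The words ``positive'' and ``negative'' will refer to the Hermitian form $\ip{a}{b} = (a^\ast, b)$. For this form, left (right) multiplication by $a^\ast$ is adjoint to left (right) multiplication by $a$. If $\mc{I}$ is an ideal, then so is $\mc{I}^\perp$, and $\mc{I} \mc{I}^\perp = \mc{I}^\perp \mc{I} = 0$. On a $\ast$-subalgebra with a unit $1$, the form is $\tau(ab)$, where $\tau(a) = (a, 1)$ is a Hermitian trace. In particular, on a $\ast$-subalgebra $\bigoplus_k M_{n_k}$ with the usual involution, it equals $\sum_k w_k \Tr(a_k b_k)$ for some real \emph{weights} $w_k$.

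\begin{Defn}
\label{Defn:Pair}
A \emph{Meixner pair} consists of a metric $\ast$-algebra $\mc{A}$ and a $\ast$-subalgebra $\mc{B}$, possibly zero, which is $\ast$-isomorphic to $\bigoplus_k M_{n_k}$, such that
\begin{itemize}
\item[(i)] $\mc{H} = \mc{B}^\perp$ is positive definite;
\item[(ii)] $\mc{B}$ contains no non-zero ideal of $\mc{A}$;
\item[(iii)] for each $k$, either $w_k < 0$ or $w_k \geq n_k$.
\end{itemize}
\end{Defn}

\noindent
Assume for the moment only (i) and (ii). By (i), $\mc{A} = \mc{B} \oplus \mc{H}$ and all $w_k \neq 0$. The space $\mc{H}$ is a $\ast$-invariant $\mc{B}$-bimodule, so the orthogonal projection $\E : \mc{A} \rightarrow \mc{B}$ is a bimodule map. Condition (ii) means that $\mc{B}$ acts faithfully on $\mc{H}$. Indeed, an ideal of $\mc{B}$ is $\ast$-invariant, so it is an ideal of $\mc{A}$ exactly when it annihilates $\mc{H}$ from the left.

\br
Choose an orthonormal basis $e_1, \ldots, e_d$ of $\mc{H}$ consisting of self-adjoint elements. It identifies $\mc{H}$, with its involution and form, with $\mf{C}^d$. Define $T_i$ and $C$ by
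\begin{equation}
\label{Pair-data}
T(f) g = f \circ g := fg - \E(fg), \qquad a^-(f) C (g \otimes h) = - \E(fg) h.
\end{equation}

\begin{Lemma}
\label{Lemma:Admissible}
Under conditions \textup{(i)} and \textup{(ii)}, $(C, \set{T_i})$ is admissible if and only if \textup{(iii)} holds.
\end{Lemma}

\begin{proof}
Let $E^k_{rs}$ be the matrix units of $\mc{B}$. Then $\E(a) = \sum_{k,r,s} w_k^{-1} (a, E^k_{rs}) E^k_{sr}$, and so
\begin{equation}
\label{C-projections}
C = - \sum_k \frac{n_k}{w_k} Q_k, \qquad Q_k(g \otimes h) = \frac{1}{n_k} \sum_{r,s} g E^k_{rs} \otimes E^k_{sr} h.
\end{equation}
Multiplying matrix units shows that the $Q_k$ are mutually orthogonal self-adjoint projections. They are non-zero because both actions of $\mc{B}$ are faithful. So $I + C \geq 0$ is equivalent to (iii). Each $T_i$ is a compression of a self-adjoint multiplication operator. Both commutation relations hold because the right action of $\mc{B}$ commutes with the left action and with the $T_i$.
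\end{proof}

\noindent
We call $\phi_{C, \set{T_i}}$ the \emph{state of the Meixner pair} in the basis $\set{e_i}$. A change of basis rotates it.

\subsection{Three kinds of blocks}
\label{Subsec:Blocks}
The classification uses the following metric $\ast$-algebras. Each has a distinguished $C^\ast$-subalgebra, its \emph{core}. The symbol $\dagger$ denotes the ordinary adjoint.

\br
A \emph{Pascal block} is $M_{r+s}$ with the involution $a^\ast = J a^\dagger J$, where $J = I_r \oplus (-I_s)$ and $s = 0$ is allowed. The form is $-\lambda \Tr(ab)$ with $\lambda > 0$. The core is $M_r \oplus M_s$.

\br
A \emph{hyperbolic block} is $M_n \oplus M_n \iota$, where $\iota$ is central and self-adjoint, and $\iota^2 = -1$. The form comes from the trace $a + b \iota \mapsto \lambda \Tr a + \mu \Tr b$, with $(\lambda, \mu) \in \mf{R}^2 \setminus \set{0}$. The core is $M_n$.

\br
A \emph{gamma block} is $\mc{D} \oplus \mc{V} \oplus \mc{D} \eps$, with core $\mc{D}$. Here $\mc{D}$ is a direct sum of matrix algebras, $\Tr$ is the sum of their usual traces, and $\delta$ is any real linear combination of these traces. The space $\mc{V}$ is a finite-dimensional Hilbert space with an anti-unitary involution $\ast$. It carries a $\ast$-representation of $\mc{D}$, not necessarily unital, which commutes with the right action $va = (a^\ast v^\ast)^\ast$. Either of $\mc{D}$, $\mc{V}$ may be zero. Let $(v, v') = \ip{v^\ast}{v'}$, and define $\set{v, v'} \in \mc{D}$ by $\Tr(\set{v, v'} c) = (v, v' c)$ for all $c \in \mc{D}$. The operations are
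\begin{align*}
(a + v + b \eps)^\ast & = a^\ast + v^\ast + b^\ast \eps, \\
(a + v + b \eps)(a' + v' + b' \eps) & = a a' + (a v' + v a') + \bigl(a b' + b a' + \set{v, v'}\bigr) \eps, \\
(a + v + b \eps, \ a' + v' + b' \eps) & = \delta(a a') + (v, v') + \Tr(a b' + b a').
\end{align*}
The axioms follow from $(va, v') = (v, a v')$, $\set{a v c, v' b} = a \set{v, c v'} b$ and $\set{v, v'}^\ast = \set{v'^\ast, v^\ast}$.

\br
Let $\nu$ denote the largest dimension of a negative definite subspace. For every block,
\begin{equation}
\label{Index}
\nu(\text{block}) = \dim(\text{core}).
\end{equation}
In a Pascal block, the core is negative and the off-diagonal part is positive. In a hyperbolic block, the Hermitian form is the tensor product of a positive form on $M_n$ with $\left(\begin{smallmatrix} \lambda & \mu \\ \mu & -\lambda \end{smallmatrix}\right)$. In a gamma block, $\mc{V}$ is positive, and $\mc{D} \eps$ is an isotropic subspace of half the dimension of $\mc{V}^\perp$.

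\section{Main theorems}

\begin{Thm}
\label{Thm:General}
For an arbitrary state $\phi$ on $\mf{C}\langle \mb{x} \rangle$, the following are equivalent.
\begin{enumerate}
\item
$\phi$ is quadratic.
\item
There are constants $p_i$, $\sigma_{ik}$, $B_{ij}^k$, $C_{ij}^{kl}$ such that the polynomials defined by $P_\emptyset = 1$ and
\begin{align*}
x_i - p_i & = P_i, \\
(x_i - p_i) P_k & = P_{(i,k)} + \sum_j B_{ij}^k P_j + \sigma_{ik}, \\
(x_i - p_i) P_{(k,l,\vec{u})} & = P_{(i,k,l,\vec{u})} + \sum_j B_{ij}^k P_{(j,l,\vec{u})} + \sigma_{ik} P_{(l,\vec{u})} + \sum_j C_{ij}^{kl} P_{(j,\vec{u})}
\end{align*}
satisfy $\state{P_{\vec{u}}} = 0$ for all $\vec{u} \neq \emptyset$.
\item
$\phi$ is a Fock state, as in Section~\ref{Subsec:Fock1}.
\end{enumerate}
\end{Thm}

\begin{proof}
(c) $\Rightarrow$ (b).
Let $\sigma_{ik} = \ip{f_i}{\Sigma f_k}$. Since the $f_j$ span $\mc{H}$, there are constants such that
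\[
T_i f_k = \sum_j B_{ij}^k f_j, \qquad \hat{a}_i (f_k \otimes f_l) = \sigma_{ik} f_l + \sum_j C_{ij}^{kl} f_j.
\]
By induction, $P_{\vec{u}}(\mb{X}) \Omega = f_{u(1)} \otimes \ldots \otimes f_{u(n)}$. So $\state{P_{\vec{u}}} = 0$ for $\vec{u} \neq \emptyset$.

\br
(b) $\Rightarrow$ (a).
The recursion is equation \eqref{Raising} with
\begin{equation}
\label{W-quadratic}
s_i = p_i + \sum_k \sigma_{ik} z_k, \qquad W_{ij} = \delta_{ij} + \sum_k B_{ij}^k z_k + \sum_{k,l} C_{ij}^{kl} z_k z_l.
\end{equation}
So the family is of resolvent type by Lemma~\ref{Lemma:Resolvent}. If $\abs{\vec{v}} < \abs{\vec{u}}$, then $x_{\vec{v}} P_{\vec{u}}$ is a combination of polynomials $P_{\vec{w}}$ with $\abs{\vec{w}} \geq \abs{\vec{u}} - \abs{\vec{v}} > 0$. Hence $\state{x_{\vec{v}} P_{\vec{u}}} = 0$, and the family is pseudo-orthogonal.

\br
(a) $\Rightarrow$ (c).
Let $\set{P_{\vec{u}}}$ be pseudo-orthogonal of resolvent type. Let $\mc{F}$ be the quotient of $\mf{C}\langle \mb{x} \rangle$ by the null polynomials, and $[P]$ the class of $P$. Then $\mc{F}$ is the orthogonal sum of the finite-dimensional spaces $\mc{F}_n$ spanned by the $[P_{\vec{u}}]$ with $\abs{\vec{u}} = n$. Put $p_i = \state{x_i}$. Multiplication by $x_i - p_i$ is symmetric and raises the grade by at most one. So it equals $A_i^+ + A_i^0 + A_i^-$, where the three terms change the grade by $1$, $0$, $-1$. Here $A_i^0$ is symmetric and annihilates $[1]$, and $A_i^-$ is adjoint to $A_i^+$.

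\br
By pseudo-orthogonality, $\state{H} = 1$, and $s_i = \state{x_i H}$ has the form in \eqref{W-quadratic}. Denote the linear and quadratic coefficients of $W_{ij}$ as in \eqref{W-quadratic}; the series may also have higher terms. Take the coefficient of $z_{\vec{u}}$ in \eqref{Raising} and pass to $\mc{F}$. A term of degree $m$ in $W_{ij}$ contributes a vector of grade $\abs{\vec{u}} + 1 - m$. Comparing grades gives $A_i^+ [P_{\vec{u}}] = [P_{(i, \vec{u})}]$, and then the operator identities
\begin{equation}
\label{Closure}
A_i^0 A_k^+ = \sum_j B_{ij}^k A_j^+, \qquad A_i^- A_k^+ A_l^+ = \sigma_{ik} A_l^+ + \sum_j C_{ij}^{kl} A_j^+.
\end{equation}

\br
Take for $\mc{H}$ the span of the \emph{operators} $f_i = A_i^+$. Let $\mc{M}_0$ be the unital $\ast$-algebra of operators on $\mc{F}$ generated by all $A_i^0$ and $A_i^- A_k^+$. By \eqref{Closure}, $\mc{M}_0 \mc{H} \subset \mc{H}$. Since $\mc{H}$ is finite-dimensional, there is an $N$ such that no non-zero $f \in \mc{H}$ vanishes on $\mc{F}_0 \oplus \ldots \oplus \mc{F}_N$. Let $\Tr_N$ be the trace over this subspace. Then $\ip{f}{g} = \Tr_N(f^\dagger g)$ is an inner product on $\mc{H}$, for which left multiplication is a $\ast$-representation of $\mc{M}_0$. Let $\mc{M}$ be its image, and $T_i$ the image of $A_i^0$. Define $\Sigma$ and $G$ by
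\[
\ip{f}{\Sigma g} = \Tr_0(f^\dagger g), \qquad \ip{f \otimes f'}{G (g \otimes g')} = \Tr_N\bigl((f f')^\dagger g g'\bigr) = \ip{f'}{(f^\dagger g) g'}.
\]
Both are Gram operators, so they are positive. For $m \in \mc{M}_0$ we have $f^\dagger (m g) = (m^\dagger f)^\dagger g$. Hence $\Sigma$ commutes with $\mc{M}$, and $G$ commutes with $\mc{M} \otimes I$. Also $f^\dagger g \in \mc{M}_0$, so the second tensor leg of $G$ lies in $\mc{M}$. Thus \eqref{Data} holds.

\br
For these data, $\hat{a}_i g = \ip{[1]}{A_i^- g [1]} \Omega$ and $\hat{a}_i (g \otimes g' \otimes \eta) = (A_i^- g g') \otimes \eta$. So the grade-preserving map
\[
\Omega \mapsto [1], \qquad g_1 \otimes \ldots \otimes g_n \mapsto g_1 \ldots g_n [1]
\]
intertwines $X_i$ with multiplication by $x_i$. It follows that $\ip{\Omega}{P(\mb{X}) \Omega} = \state{P}$.
\end{proof}

\noindent
For real $T_i$ and diagonal $C$, the next theorem reduces to Theorems~2 and~4 of \cite{AnsStates}.

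\begin{Thm}
\label{Thm:Standard}
For a standard state $\phi$, the following are equivalent.
\begin{enumerate}
\item
$\phi$ is quadratic.
\item
For $\mb{U} = (\mb{D} R)^{\langle -1 \rangle}$, the coefficients of $\bigl(1 - \mb{x} \cdot \mb{U} + R(\mb{U})\bigr)^{-1}$ are pseudo-orthogonal.
\item
For some constants $B_{ij}^k$ and $C_{ij}^{kl}$,
\begin{equation}
\label{PDE}
D_i D_j R = \delta_{ij} + \sum_k B_{ij}^k D_k R + \sum_{k,l} C_{ij}^{kl} \, D_k R \, D_l R.
\end{equation}
\item
$\phi = \phi_{C, \set{T_i}}$ for some admissible $(C, \set{T_i})$.
\end{enumerate}
The constants in \textup{(c)} and the operators in \textup{(d)} are unique, and
\begin{equation}
\label{Entries}
B_{ij}^k = \ip{e_j}{T_i e_k}, \qquad C_{ij}^{kl} = \ip{e_i \otimes e_j}{C (e_k \otimes e_l)}.
\end{equation}
The state has a MOPS if and only if $C$ is diagonal. With $S_i = X_i - a_i^-$, its free cumulants are
\begin{equation}
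\label{Cumulants}
R[x_i P(\mb{x}) x_j] = \ip{e_i}{P(\mb{S}) e_j}.
\end{equation}
\end{Thm}

\begin{proof}
The tuple $\mb{D} R = (D_1 R, \ldots, D_d R)$ is normalized because $\phi$ is standard. For the family in (b), Lemma~\ref{Lemma:Resolvent} gives $\state{H} = 1$ and $s_i = z_i$. Substituting $\mb{U}$ into $D_j R = \sum_i z_i D_i D_j R$ gives $W_{ij} = (D_i D_j R)(\mb{U})$. So \eqref{PDE} says exactly that for this family, $W$ is the polynomial in \eqref{W-quadratic}. This shows that the constants are unique, and that (c) $\Rightarrow$ (b), by the second step in the proof of Theorem~\ref{Thm:General}. Clearly (b) $\Rightarrow$ (a).

\br
(a) $\Rightarrow$ (d).
In the last step of that proof, the vectors $A_i^+ [1] = [x_i]$ are orthonormal. So we may take $N = 0$. Then the $f_i$ are orthonormal and $\Sigma = I$.

\br
(d) $\Rightarrow$ (c).
The first two steps of that proof give a pseudo-orthogonal family of resolvent type with $s_i = z_i$, and with $W$ given by \eqref{W-quadratic} and \eqref{Entries}. By Lemma~\ref{Lemma:Resolvent}(b), it is the family in (b). So \eqref{PDE} and \eqref{Entries} hold.

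\br
The Gram matrix of this family in degree $n$ is $K_n$, which is diagonal if $C$ is. Conversely, a MOPS differs from this family by null polynomials, so its existence forces $K_2 = I + C$ to be diagonal.

\br
Finally, let $y = \sum_j e_j D_j R$. Equation \eqref{PDE} becomes
\begin{equation}
\label{Fixed-point}
y = \sum_i z_i \bigl( e_i + T_i y + a_i^- C (y \otimes y) \bigr).
\end{equation}
For $\xi = \Omega + y + y \otimes y + \ldots$, this gives $\sum_i z_i S_i \xi = y \otimes \xi = \xi - \Omega$. So $\xi = \sum_{\vec{u}} z_{\vec{u}} S_{\vec{u}} \Omega$. Its component along $e_i$ shows that $R[x_i x_{\vec{u}}] = \ip{e_i}{S_{\vec{u}} \Omega}$, which is \eqref{Cumulants}.
\end{proof}

\begin{Thm}
\label{Thm:Tracial}
For a standard quadratic state $\phi$, the following are equivalent.
\begin{enumerate}
\item
$\phi$ is tracial.
\item
The moments of $\phi$ of orders three and four are invariant under cyclic permutations.
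\item
$\phi$ is the state of a Meixner pair in some basis.
\end{enumerate}
The pair and the basis are unique up to isomorphism. Thus standard tracial quadratic states in $d$ variables, up to rotation, are in bijection with isomorphism classes of Meixner pairs with $\dim \mc{A} - \dim \mc{B} = d$.
\end{Thm}

\begin{proof}
(a) $\Rightarrow$ (b) is clear.

\br
(c) $\Rightarrow$ (a).
Let $\mc{B}$ act on the algebraic Fock space from the left on the first factor and from the right on the last factor, with $b \Omega = \Omega b = 0$. Put $\theta(f, g) = (f, g) - \E(fg)$, where the scalar acts as a scalar on the whole space. Then
\[
X(f) \Omega = f, \qquad X(f) (h \otimes \eta) = f \otimes h \otimes \eta + (f \circ h) \otimes \eta + \theta(f, h) \eta.
\]
Define the right operators
\[
Y(g) \Omega = g, \qquad Y(g) (\eta \otimes h) = \eta \otimes h \otimes g + \eta \otimes (h \circ g) + \eta \, \theta(h, g).
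\]
We claim that $X(f)$ and $Y(g)$ commute. On $\Omega$, both products equal $f \otimes g + f \circ g + (f, g) \Omega$. For $h \in \mc{H}$,
\[
\begin{split}
[X(f), Y(g)] h & = \bigl( f \circ (h \circ g) + f \E(hg) \bigr) - \bigl( (f \circ h) \circ g + \E(fh) g \bigr) \\
& \quad + \bigl( (f, hg) - (fh, g) \bigr) \Omega.
\end{split}
\]
This is zero, since the first line is the $\mc{H}$-component of $f(hg) - (fh)g$. On longer tensors, each of the three parts of $X(f)$ commutes with each of the three parts of $Y(g)$. For length at least three, this uses only that the two actions of $\mc{B}$ commute. On $h \otimes k$ it uses $f \circ (hb) = (f \circ h) b$, $(bk) \circ g = b (k \circ g)$, and
\[
\bigl(f, h \, \theta(k, g)\bigr) = (f, h)(k, g) - \bigl(\E(fh), \E(kg)\bigr) = \bigl(\theta(f, h) k, g\bigr).
\]
This proves the claim. Moreover $X(f) \Omega = Y(f) \Omega$, and $\ip{\Omega}{X(f) \eta} = \ip{\Omega}{Y(f) \eta}$ for all $\eta$. Hence
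\[
\state{P \, x(f)} = \ip{\Omega}{P(\mb{X}) Y(f) \Omega} = \ip{\Omega}{Y(f) P(\mb{X}) \Omega} = \state{x(f) P}.
\]

\br
(b) $\Rightarrow$ (c).
Let $\phi = \phi_{C, \set{T_i}}$. Using \eqref{Legs}, define
\[
f \circ g = T(f) g, \qquad \gamma(g, h) = \sum_m (g, \alpha_m h) \beta_m.
\]
By \eqref{Cumulants}, the third free cumulant is the trilinear form $(f, g \circ h)$. The fourth is $\Lambda + \Gamma$, where
\[
\Lambda(f, g, h, k) = \bigl(f, g \circ (h \circ k)\bigr), \qquad \Gamma(f, g, h, k) = \bigl(f, \gamma(g, h) k\bigr).
\]
These cumulants differ from the moments by $0$ and by $(f,g)(h,k) + (f,k)(g,h)$, so both are cyclically invariant.

\br
\emph{Step 1: the space $\mc{B}$.}
By the invariance of the third cumulant, $\Lambda = (f \circ g, h \circ k)$. This is invariant under the cyclic shift by two places, and therefore so is $\Gamma$. Writing $b^t$ for the transpose, this means that $C = \sum_m \beta_m^t \otimes \alpha_m^t$. So $\set{\beta_m}$ and $\set{\alpha_m^t}$ are two bases of one space of operators, which we call $\mc{B}$. It is closed under adjoints, and is spanned by the $\gamma(g, h)$. For $b \in \mc{B}$ put $hb = b^t h$, so that $(hb, k) = (h, bk)$. The operators $h \mapsto hb$ form the span of the $\alpha_m$. By admissibility, they commute with $\mc{B}$ and with every $T(f)$.

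\br
\emph{Step 2: bimodule identities.}
Place the arguments of a multilinear form on a circle. Call the form \emph{balanced} at the gap between consecutive arguments $g, h$ if, for all $b \in \mc{B}$, replacing $g$ by $gb$ has the same effect as replacing $h$ by $bh$. Since
\[
\bigl(f, g \circ (hb)\bigr) = \bigl(f, (g \circ h) b\bigr) = (bf, g \circ h),
\]
the third cumulant is balanced at one gap. By cyclic invariance it is balanced at all three, that is,
\begin{equation}
\label{Bimodule1}
(bf) \circ g = b (f \circ g), \qquad (fb) \circ g = f \circ (bg), \qquad f \circ (gb) = (f \circ g) b.
\end{equation}
It follows that $\Lambda$ is balanced at all four gaps. The form $\Gamma(f, g, h, k)$ is balanced between $g$ and $h$, because $\alpha_m$ commutes with $\mc{B}$. By the shift by two, it is also balanced between $k$ and $f$. Now
\[
\Gamma(f, g, h, k) = \Gamma(g, h, k, f) + \Lambda(g, h, k, f) - \Lambda(f, g, h, k),
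\]
and every term on the right is balanced at the two remaining gaps. So $\Gamma$ is balanced at all four gaps, which gives
\begin{equation}
\label{Bimodule2}
\gamma(bg, h) = b \gamma(g, h), \qquad \gamma(gb, h) = \gamma(g, bh), \qquad \gamma(g, hb) = \gamma(g, h) b.
\end{equation}
In particular $\mc{B}$ is closed under products. So it is a finite-dimensional $C^\ast$-algebra, and $\mc{H}$ is a $\mc{B}$-bimodule.

\br
\emph{Step 3: the algebra $\mc{A}$.}
On $\mc{A} = \mc{B} \oplus \mc{H}$, extend the product of $\mc{B}$ and its two actions by
\[
fg = f \circ g - \gamma(f, g), \qquad f, g \in \mc{H}.
\]
By \eqref{Bimodule1} and \eqref{Bimodule2}, associativity holds when at least one factor is in $\mc{B}$. The cyclic invariance of $\Lambda + \Gamma$ reads
\begin{equation}
\label{Associator}
g \circ (h \circ k) + \gamma(g, h) k = (g \circ h) \circ k + g \, \gamma(h, k).
\end{equation}
So $g(hk)$ and $(gh)k$ have the same $\mc{H}$-component. Their $\mc{B}$-components agree because
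\[
(g \circ h, \alpha_m k) = (g, h \circ \alpha_m k) = \bigl(g, \alpha_m (h \circ k)\bigr).
\]
Thus $\mc{A}$ is associative. The adjoint on $\mc{B}$ and the conjugation on $\mc{H}$ define an involution on it. Indeed, $(bf)^\ast = f^\ast b^\ast$ by definition. Next, $\gamma(f, g)^\ast = \gamma(g^\ast, f^\ast)$ because $C = C^\ast$. Finally, $(f \circ g)^\ast = g^\ast \circ f^\ast$ because $T(f)^\ast = T(f^\ast)$ gives $\overline{(h, f \circ g)} = (g^\ast, f^\ast \circ h^\ast) = (h^\ast, g^\ast \circ f^\ast)$.

\br
\emph{Step 4: the form.}
Define a non-degenerate bilinear form on $\mc{B}$ by $(\beta_m, \alpha_l^t) = -\delta_{ml}$. Equivalently,
\begin{equation}
\label{Form}
\bigl(\gamma(f, g), b\bigr) = -(f, gb).
\end{equation}
It is symmetric, since $(\gamma(f, g), \gamma(h, k)) = -\Gamma(g, h, k, f)$. Equations \eqref{Bimodule2} and \eqref{Form} give
\begin{align*}
\bigl(\gamma(f, g) b, b'\bigr) & = -(f, g b b') = \bigl(\gamma(f, g), b b'\bigr), \\
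\bigl(\gamma(f, g)^\ast, b^\ast\bigr) & = -(g^\ast, f^\ast b^\ast) = \overline{\bigl(\gamma(f, g), b\bigr)}.
\end{align*}
Extend the form to $\mc{A}$ by making $\mc{B}$ orthogonal to $\mc{H}$. We check that $(a a', a'')$ is cyclically invariant. This is already known when all the arguments lie in $\mc{B}$, or all lie in $\mc{H}$. With exactly one argument in $\mc{H}$, the expression vanishes. With exactly two, $(fg, b) = (gb, f) = (bf, g)$ by \eqref{Form}.

\br
So $\mc{A}$ is a metric $\ast$-algebra, and conditions (i) and (ii) hold. Since $\E(fg) = -\gamma(f, g)$, formula \eqref{Pair-data} returns the given $C$ and $T_i$. Condition (iii) follows from Lemma~\ref{Lemma:Admissible}.

\br
For uniqueness, recall that $\phi$ determines $C$ and $T_i$. In any pair which produces them, \eqref{C-projections} shows that the left action identifies $\mc{B}$ with the span of the $\beta_m$. Then \eqref{Pair-data} determines the product on $\mc{H}$, and the invariance of the form forces $hb = b^t h$ and \eqref{Form}.
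\end{proof}

\begin{Remark}
For real $T_i$ and diagonal $C$, with diagonal entries $C_{ij}$, condition (b) reads
\[
T_i e_j = T_j e_i, \qquad T_i T_j - T_j T_i = C_{ji} E_{ij} - C_{ij} E_{ji}.
\]
These are the necessary conditions of \cite{AnsStates}. So they are sufficient for every admissible diagonal $C$.
\end{Remark}

\begin{Thm}
\label{Thm:List}
Take the following data, any part of which may be zero.
\begin{itemize}
\item
An orthogonal direct sum $\mc{A}_0$ of Pascal blocks, hyperbolic blocks, and one gamma block. Let $\mc{K}$ be the sum of their cores.
\item
A finite-dimensional $C^\ast$-algebra $\mc{P}$, with the form given by a faithful positive trace.
\item
A $\ast$-homomorphism $\pi : \mc{K} \rightarrow \mc{P}$, not necessarily unital, and a $\ast$-subalgebra $\mc{B}_+ \subset \mc{P}$ with $\mc{B}_+ \pi(\mc{K}) = 0$.
\end{itemize}
Put
\[
\mc{A} = \mc{A}_0 \oplus \mc{P}, \qquad \mc{B}_- = \set{b + \pi(b) : b \in \mc{K}}, \qquad \mc{B} = \mc{B}_- \oplus \mc{B}_+.
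\]
Suppose that the weights of $\mc{B}_-$ are negative, that those of $\mc{B}_+$ satisfy $w_k \geq n_k$, and that $\mc{B}$ contains no non-zero ideal of $\mc{A}$. Then $(\mc{A}, \mc{B})$ is a Meixner pair. Every Meixner pair has this form, and determines $(\mc{A}_0, \mc{K}, \mc{P}, \pi, \mc{B}_+)$ up to isomorphism.
\end{Thm}

\begin{proof}
Given such data, $\mc{B}_-$ is negative definite, and $\dim \mc{B}_- = \nu(\mc{A})$ by \eqref{Index}. So $\mc{B}_-^\perp$ is positive definite. It contains $\mc{B}^\perp$, so the pair is a Meixner pair.

\br
Conversely, let $(\mc{A}, \mc{B})$ be a Meixner pair. Split $\mc{B} = \mc{B}_- \oplus \mc{B}_+$ according to the signs of the weights. Then $\mc{B}_-^\perp = \mc{B}_+ \oplus \mc{H}$ is positive definite, and $\nu(\mc{A}) = \dim \mc{B}_-$.

\br
\emph{Step 1: splitting off a semisimple ideal.}
Let $\mc{N}$ be the radical of $\mc{A}$, that is, its largest nilpotent ideal. Let $\mc{Z} = \mc{N} \cap \mc{N}^\perp$. This is an isotropic $\ast$-ideal, and it annihilates $\mc{Z}^\perp = \mc{N} + \mc{N}^\perp$ from both sides. The algebra $\mc{N}^\perp / \mc{Z}$ is isomorphic to an ideal of $\mc{A} / \mc{N}$, so it is semisimple and has a unit. Lift this unit to a self-adjoint $u \in \mc{N}^\perp$. Since $u^2 - u \in \mc{Z}$, we have $u^3 = u^2$, so $q = u^2$ is a self-adjoint idempotent.

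\br
For $a \in \mc{N}^\perp$, both $a - aq$ and $a - qa$ lie in $\mc{Z}$, so $qa = qaq = aq$. For general $a \in \mc{A}$, apply this to $qa$ and $aq$, which lie in $\mc{N}^\perp$. It follows that $q$ is central. Hence $\mc{A}$ is the orthogonal sum of the $\ast$-ideals
\[
\mc{S} = q \mc{A}, \qquad \mc{G} = \set{a - qa : a \in \mc{A}}.
\]
Moreover $\mc{N}^\perp = \mc{S} \oplus \mc{Z}$. So $\mc{S}$ is semisimple, $\mc{N} \subset \mc{G}$, and $\mc{Z}^\perp = \mc{S} \oplus \mc{N}$.

\br
\emph{Step 2: $\mc{G}$ is a gamma block.}
The orthogonal projection onto $\mc{B}_-$ is a $\mc{B}_-$-bimodule map. Its kernel is positive definite, so it is injective on $\mc{Z}$. It therefore maps $\mc{Z}$ bijectively onto an ideal $\mc{B}_1$ of $\mc{B}_-$. Let $\mc{B}_2$ be the complementary ideal. The pairing between $\mc{Z}$ and $\mc{B}_1$ is non-degenerate, while $\mc{B}_2 \perp \mc{Z}$. Thus
\[
\mc{A} = \mc{B}_1 \oplus \mc{S} \oplus \mc{N} \quad \text{as vector spaces}, \qquad \mc{B}_2 \subset \mc{S} \oplus \mc{N}.
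\]
The homomorphism $a \mapsto a - qa$ sends the semisimple algebra $\mc{B}_2$ into $\mc{N}$, and hence to zero. So $\mc{B}_2 \subset \mc{S}$. It sends $\mc{B}_1$ isomorphically onto a $\ast$-subalgebra $\mc{D}$, and $\mc{G} = \mc{D} \oplus \mc{N}$.

\br
The pairing between $\mc{D}$ and $\mc{Z}$ is still non-degenerate. So $\mc{D} \oplus \mc{Z}$ is a non-degenerate subspace with $\nu = \dim \mc{B}_1$. Let $\mc{V}$ be its orthogonal complement in $\mc{G}$. This is a $\ast$-invariant $\mc{D}$-bimodule contained in $\mc{G} \cap \mc{Z}^\perp = \mc{N}$, so $\mc{N} = \mc{V} \oplus \mc{Z}$. We have
\[
\dim \mc{B}_1 + \dim \mc{B}_2 = \nu(\mc{A}) = \nu(\mc{S}) + \dim \mc{B}_1 + \nu(\mc{V})
\]
and $\nu(\mc{S}) \geq \dim \mc{B}_2$. Therefore $\mc{V}$ is positive definite.

\br
Multiplication by a self-adjoint $v \in \mc{V}$ is a self-adjoint nilpotent operator on the Hilbert space $\mc{N} / \mc{Z} \cong \mc{V}$, so it is zero. Thus $\mc{V} \mc{V} \subset \mc{Z}$. For $b \in \mc{D}$, let $b \eps$ be the element of $\mc{Z}$ with $(c, b \eps) = \Tr(cb)$ for all $c \in \mc{D}$. By the invariance of the form, $b \mapsto b \eps$ is a $\ast$-preserving bimodule isomorphism, and $v v' = \set{v, v'} \eps$. Also $\mc{Z} \mc{N} = \mc{N} \mc{Z} = 0$. So $\mc{G}$ is a gamma block, whose core $\mc{D}$ is the image of $\mc{B}_-$.

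\br
\emph{Step 3: the semisimple part.}
The algebra $\mc{S}$ is the orthogonal sum of its minimal $\ast$-ideals. Each of these is either simple, or a sum $\mc{I} \oplus \mc{I}^\ast$ of two simple ideals. The projection onto a simple ideal $\mathrm{End}(L)$ gives a representation of $\mc{B}_-$ on $L$. Since $\mc{B}_-$ is a direct sum of matrix algebras, we can choose a positive definite inner product on $L$ which makes it a $\ast$-representation.

\br
In the first case, the involution of $\mathrm{End}(L)$ has the form $a^\ast = J^{-1} a^\dagger J$, with $J$ self-adjoint and invertible, by the Skolem--Noether theorem. The two involutions agree on the image of $\mc{B}_-$, so $J$ commutes with this image. Changing the inner product by $\abs{J}$, we may assume that $J = I_r \oplus (-I_s)$. Then the image of $\mc{B}_-$ lies in $M_r \oplus M_s$. The form is a non-zero real multiple of $\Tr(ab)$. If the multiple is negative, we have a Pascal block. If it is positive, the off-diagonal matrices are negative and orthogonal to $\mc{B}_-$. This forces $rs = 0$, and we have a matrix $C^\ast$-algebra with a positive trace.

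\br
In the second case, identify $\mc{I}$ with $M_n$ by the chosen inner product, and identify $(a, b) \in M_n \oplus M_n$ with $a + (b^\dagger)^\ast \in \mc{I} \oplus \mc{I}^\ast$. The involution becomes $(a, b)^\ast = (b^\dagger, a^\dagger)$, and the image of $\mc{B}_-$ consists of pairs $(a, a)$. Taking $\iota = (\sqrt{-1}, -\sqrt{-1})$, we have a hyperbolic block whose core contains that image.

\br
\emph{Step 4: the subalgebra.}
Let $\mc{P}$ be the sum of the positive summands found in Step~3, and $\mc{A}_0$ the sum of all the blocks. The projection of $\mc{B}_-$ to $\mc{A}_0$ takes values in $\mc{K}$. It is injective because $\mc{P}$ is positive definite. By \eqref{Index}, $\dim \mc{K} = \nu(\mc{A}) = \dim \mc{B}_-$, so it is onto $\mc{K}$. Hence $\mc{B}_-$ is the graph of a $\ast$-homomorphism $\pi : \mc{K} \rightarrow \mc{P}$.

\br
Since $\mc{B}_+ \mc{B}_- = 0$, the image of $\mc{B}_+$ in $\mc{A}_0$ annihilates the unit of $\mc{K}$. That element is a unit of $\mc{A}_0$ modulo $\mc{N}$, so the image lies in $\mc{N}$. Being semisimple, it is zero. Thus $\mc{B}_+ \subset \mc{P}$ and $\mc{B}_+ \pi(\mc{K}) = 0$.

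\br
For uniqueness, note that a semisimple ideal of a gamma block annihilates $\mc{D} \eps$. So it lies in the radical $\mc{V} \oplus \mc{D} \eps$, and is zero. Hence for any presentation of the pair, $\mc{P}$ is the largest positive definite semisimple $\ast$-ideal of $\mc{A}$. This determines $\mc{A}_0 = \mc{P}^\perp$, and then $\mc{B}$ determines $\mc{K}$, $\pi$ and $\mc{B}_+$.
\end{proof}

\subsection{Covariance and convolution powers}

\subsubsection{Traces with arbitrary covariance}
Theorems~\ref{Thm:Tracial} and~\ref{Thm:List} describe all tracial quadratic states, standard or not. By Theorem~\ref{Thm:General}(c), invertible real affine changes of variables preserve quadratic states. The covariance of a trace is real and symmetric. So we may assume that $x_1, \ldots, x_r$ are standard and that the other variables are null. These generate a two-sided ideal of null polynomials. Setting $x_j = z_j = 0$ for $j > r$ in the generating function shows that the distribution of $x_1, \ldots, x_r$ is quadratic. Conversely, null variables can be adjoined to a Fock state by taking $p_j$, $f_j$ and $T_j$ to be zero.

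\subsubsection{Singular covariance in general}
Without traciality, a differential equation like \eqref{PDE} cannot be added to the conditions of Theorem~\ref{Thm:General}. Take $\mc{H} = \mf{C}^2$, $f_i = e_i$, $\mc{M}$ the diagonal matrices, $p_i = 0$, $T_i = 0$, $\Sigma = E_{11}$ and $G = E_{22} \otimes E_{11}$. Then $x_2$ is null, so $D_2 R = 0$ by Lemma~\ref{Lemma:Resolvent}(b). Also $D_1 R = z_1 + (\text{terms of degree} \geq 3)$. But $R[x_1 x_2 x_2 x_1] = 1$, so $D_2 D_1 R$ contains the term $z_2 z_1$, and is not a polynomial in $\mb{D} R$.

\subsubsection{Free convolution powers}
Let $\phi = \phi_{C, \set{T_i}}$ and $t > 0$. The functional $\phi^{\boxplus t}$ has free cumulant generating function $tR$. After a dilation this becomes $t R(\mb{z} / \sqrt{t})$, which satisfies \eqref{PDE} with the operators $C/t$ and $T_i / \sqrt{t}$. The equation determines all the cumulants. So by Theorem~\ref{Thm:Standard}, $\phi^{\boxplus t}$ is a state if and only if $tI + C \geq 0$. For a trace, by \eqref{C-projections}, the condition is that $t \geq n_k / w_k$ for all $k$. In particular, a tracial quadratic state is freely infinitely divisible exactly when $\mc{B}_+ = 0$.

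\section{Examples}
\label{Section:Examples}
\noindent
For the state of a Meixner pair, put $\zeta = \sum_i e_i z_i$. Equation \eqref{Fixed-point} becomes
\begin{equation}
\label{Pair-cumulants}
y = \zeta + \zeta y - \E(\zeta y) - \E(\zeta y) y, \qquad R = (\zeta, y).
\end{equation}

\subsection{Free products}
For an orthogonal direct sum of pairs, the solution of \eqref{Pair-cumulants} is the sum of the solutions for the summands. So the mixed free cumulants vanish. Direct sums of pairs therefore correspond to free products of states.

\subsection{Operator-valued cumulants}
Suppose that $\mc{A}$ has a unit which lies in $\mc{B}$, and let $\tau(a) = (a, 1)$. With $r = \E(\zeta y)$, equation \eqref{Pair-cumulants} says that $(1 + r - \zeta)(1 + y) = 1$. Thus
\[
\E\bigl[(1 + r - \zeta)^{-1}\bigr] = 1, \qquad R = \tau(r).
\]
The first relation defines the $\mc{B}$-valued $R$-transform of $\zeta$ at the point $1$, see \cite{Speicher}. So the free cumulants of the state are the traces of the $\mc{B}$-valued free cumulants of $e_1, \ldots, e_d$.

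\br
For instance, let $\mc{A}$ be a $C^\ast$-algebra, $\tau$ positive, $\mc{B} = \mf{C} 1$ and $\tau(1) = t \geq 1$. We get the $t$-th free convolution power of the distribution of $e_1, \ldots, e_d$ under $\tau / t$, as in \cite{AMPowers}. For commutative $\mc{A}$ these are, up to affine maps, the free multinomial states of \cite{AnsStates}.

\subsection{Simple quadratic states}
Call the state of a Meixner pair \emph{simple} if $\mc{A}$ is commutative and $\mc{B}$ is either zero or $\mf{C} 1$. Then the $T_i$ are real, and $C = cI$, where $c = 0$ in the first case and $c = -1/w$ in the second, $w$ being the weight of $\mc{B}$. So a simple state is a tracial free Meixner state in the sense of \cite{AnsStates}.

\begin{Prop}
\label{Prop:Simple}
The simple states in $d$ variables are those of the following $2d + 4$ types of algebras. In each, the last summand carries an arbitrary faithful positive trace, subject to the stated condition.
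\begin{enumerate}
\item
Gaussian--Poisson: $\mc{V} \oplus \mf{C}^k$ with $0 \leq k \leq d$, where $\mc{V}$ has dimension $d - k$ and zero product, and $\mc{B} = 0$.
\item
Multinomial: $\mf{C}^{d+1}$, with $w \geq 1$.
\item
Negative multinomial: $\mf{C} \oplus \mf{C}^d$, where the first summand is a Pascal block, and $w < 0$.
\item
Gamma: $(\mf{C} \oplus \mc{V} \oplus \mf{C} \eps) \oplus \mf{C}^k$ with $0 \leq k \leq d-1$, where the gamma block is unital, $\dim \mc{V} = d - 1 - k$, and $w < 0$.
\item
Hyperbolic: $(\mf{C} \oplus \mf{C} \iota) \oplus \mf{C}^{d-1}$, with $w < 0$.
\end{enumerate}
States of different types are not rotations of one another.
\end{Prop}

\begin{proof}
Apply Theorem~\ref{Thm:List}. If $\mc{B} = 0$, then $\mc{K} = 0$ and $\mc{A}_0 = \mc{V}$. If $\mc{B} = \mf{C} 1$ and $w > 0$, then $1 \in \mc{P}$, so $\mc{A} = \mc{P}$. If $w < 0$, then $\mc{A}_0$ is unital and $\mc{K} = \mf{C}$. So $\mc{A}_0$ is a single block with a one-dimensional core. The last assertion follows from the uniqueness in Theorem~\ref{Thm:Tracial}.
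\end{proof}

\noindent
The names are those of the corresponding exponential families in \cite{Casalis}.

\subsection{The Haar unitary and its relatives}
Let $\mc{A} = M_2$ with the form $w \Tr(ab)$, and let $\mc{B}$ be the diagonal matrices. Use the ordinary involution if $w \geq 1$, and that of the Pascal block with $r = s = 1$ if $w < 0$. Denote the resulting state in two variables by $\psi_w$. Here
\[
T_1 = T_2 = 0, \qquad C = -\frac{1}{w} (q \otimes q' + q' \otimes q),
\]
where $q$ and $q'$ are the projections of $\mc{H}$ onto $\mf{C} E_{12}$ and $\mf{C} E_{21}$. In any self-adjoint orthonormal basis, these lines are spanned by $e_1 \pm \sqrt{-1} \, e_2$. So $C$ is real and is not diagonal. Thus $\psi_w$ has real moments, and none of its rotations has a MOPS.

\br
For $w = 1$, the Fock space modulo null vectors has the orthonormal basis $\Omega$, $E_{12}^{\otimes n}$, $E_{21}^{\otimes n}$ for $n \geq 1$. In this basis $X(E_{12})$ is the bilateral shift. So $\psi_1$ is the uniform distribution on the circle $x_1^2 + x_2^2 = 2$.

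\subsection{Traces with real moments}
In the setting of \cite{AnsStates}, the last two examples generate all the others.

\begin{Prop}
\
\begin{enumerate}
\item
The standard tracial quadratic states with real moments are exactly the rotations of free products of simple states and states $\psi_w$.
\item
The tracial free Meixner states are exactly the free products of simple states, taken over a partition of the variables $x_1, \ldots, x_d$.
\end{enumerate}
\end{Prop}

\begin{proof}
The listed states have the stated properties, since free products correspond to direct sums of pairs. For the converse, let $(\mc{A}, \mc{B})$ be the pair of a state with real moments, and view $\mc{B}$ as an algebra of operators on $\mc{H}$. The third and fourth cumulants show that $T_i$ and $C$ are real, and hence symmetric. So the cyclic form $(f, g \circ h)$ is totally symmetric, and $f \circ g = g \circ f$.

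\br
Since $C^t = C$, the algebra $\mc{B}$ is closed under transposition. It commutes with its transpose, which is the right action, so it is commutative. Transposition permutes its minimal projections by an involution $q \mapsto q'$, and $hq = q' h$ for $h \in \mc{H}$. So $q$ is central in $\mc{A}$ if $q' = q$, and $q + q'$ is central otherwise. These central projections split the pair into a direct sum of pairs, in which the subalgebra is $0$, $\mf{C} 1$, or $\mf{C} q \oplus \mf{C} q'$ with $q + q' = 1$. In the first two cases $\E(fg)$ is symmetric in $f$ and $g$. So the summand is commutative and its state is simple.

\br
In the third case, $q \mc{A} q = \mf{C} q$ and $q' \mc{A} q' = \mf{C} q'$, while $q \mc{A} q' \neq 0$ by condition (ii). Let $w, w'$ be the weights. For a non-zero $f \in q \mc{A} q'$, pairing with $q$ and $q'$ gives
\[
f f^\ast = \frac{\norm{f}^2}{w} q, \qquad f^\ast f = \frac{\norm{f}^2}{w'} q'.
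\]
Computing $f f^\ast f$ in two ways shows that $w = w'$. Any $g \in q \mc{A} q'$ is a multiple of $f f^\ast g \in f \, q' \mc{A} q' = \mf{C} f$. So if $\norm{f}^2 = \abs{w}$, the summand is spanned by the matrix units $q$, $f$, $\operatorname{sgn}(w) f^\ast$, $q'$. Its state is $\psi_w$. This proves (a).

\br
If the state has a MOPS, then $C$ is diagonal, so $\mc{B}$ consists of diagonal matrices. Hence $q' = q$ for all $q$, and $\mc{H}$ splits into coordinate subspaces. This proves (b).
\end{proof}

\end{document}
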